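\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\def\R{{\mathbb R}} \def\Z{{\mathbb Z}} \def\E{{\mathbb E}} \def\P{{\mathbb P}}
\def\bS{{\mathbb S}} \def\bM{{\mathbb M}}
\def\sL{{\mathcal L}} \def\sA{{\mathcal A}} \def\sE{{\mathcal E}} \def\sF{{\mathcal F}}
\def\sG{{\mathcal G}} \def\sH{{\mathcal H}} \def\sN{{\mathcal N}} \def\sT{{\mathcal T}}
\def\sV{{\mathcal V}} \def\sW{{\mathcal W}} \def\fL{{\mathfrak L}}
\def\eps{\varepsilon} \def\wt{\widetilde} \def\be{{\bf e}} \def\ind{{\bf 1}}
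\def\ad{\operatorname{ad}}

\title{Sharp second-order boundary decay for stable operators\\ in Lipschitz and $C^1$ open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\sL^\alpha$ be a symmetric $\alpha$-stable operator on $\R^d$, $d\ge2$, whose kernel is measurable and comparable to that of the fractional Laplacian. We estimate the boundary decay of nonnegative $\sL^\alpha$-harmonic functions in terms of two explicit quantities: a signed area $\sA(r)$, and a nonnegative quadratic energy $\sE(r)$ of the boundary graph. We prove the following: (i) In every Lipschitz open set, the decay rate at distance $r$ from a boundary point lies between $r^{\alpha/2}e^{-\sA(r)-\lambda_+\sE(r)}$ and $r^{\alpha/2}e^{-\sA(r)-\lambda_-\sE(r)}$, where $0<\lambda_-\le\lambda_+$. (ii) In every $C^1$ open set, $\lambda_\pm$ can be taken arbitrarily close to $1$. No Dini-type condition is assumed, and the constants stay bounded as $\alpha\to2$. As consequences, we find the best constant in the exponent of the estimate of Cho and Song for $C^{1,\ell}$ open sets, we characterize the Lipschitz boundary points at which the decay is standard on both sides, and we obtain Dirichlet heat kernel estimates.
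\end{abstract}

\section{Introduction and Main Result}

\subsection{Motivation}

Fix $d\ge2$, $\alpha_0\in(0,2)$ and $A_0>1$. We study the operators
\begin{equation}\label{e:op}
\sL^\alpha f(x)=p.v.\int_{\R^d}(f(x+y)-f(x))\,j(y)\,dy,\qquad j(y):=(2-\alpha)\frac{\nu(y/|y|)}{|y|^{d+\alpha}},
\end{equation}
where $\alpha\in[\alpha_0,2)$ and $\nu$ is an even Borel function on $\bS^{d-1}$ with $A_0^{-1}\le\nu\le A_0$. Such an operator generates a symmetric $\alpha$-stable process $(X_t,\P_x)$. We write $\P=\P_0$, $p_t$ for the density of $X_t$ under $\P$, and $\tau_V$ for the first exit time from $V$. A Borel function $h:\R^d\to[0,\infty)$ is \emph{$\sL^\alpha$-harmonic} in an open set $D$ if $h(x)=\E_xh(X_{\tau_V})$ whenever $x\in V$ and $V$ is open with compact closure in $D$.

In a Lipschitz open set, all positive harmonic functions that vanish near a boundary point decay there at the same rate. This is the boundary Harnack principle; see \cite{Bog97,BKK15}. The principle does not identify the rate. In smooth sets it is $\delta_D(x)^{\alpha/2}$, where $\delta_D(x)={\rm dist}(x,D^c)$, and this rate is called \emph{standard}.

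Cho and Song \cite[Theorem 1.8]{CS} considered $C^{1,\ell}$ open sets, where $\ell$ is a modulus of continuity satisfying a scaling condition. They showed that the rate lies between the two functions
\begin{equation}\label{e:CS}
\Big(\frac{\delta_D(x)}R\Big)^{\alpha/2}\exp\bigg(\pm\lambda\int_{\delta_D(x)}^R\frac{\ell(u)}u\,du\bigg)
\end{equation}
for some $\lambda>0$. So the decay is standard if $\ell$ is a Dini function. For every non-Dini $\ell$, they also constructed $C^{1,\ell}$ open sets in which it is not \cite[Theorems 1.11, 1.12 and 1.14]{CS}. Grube \cite{Gru}, and Grube and Ros-Oton \cite{GR}, proved standard decay for wider classes of operators under Dini-type conditions. In Lipschitz domains, Colombo, Fern\'andez-Real and Ros-Oton \cite{CFR} proved integral estimates of Dahlberg type.

The bounds \eqref{e:CS} depend only on $\ell$. Outside the Dini class they do not tell us the rate in a given set, nor whether it is faster or slower than the standard one. More is known for local equations. In the plane one has the distortion theorems of Ahlfors \cite{Ahl30} and Warschawski \cite{War42}. In higher dimensions, Kozlov and Maz'ya \cite{KM05} obtained an asymptotic formula near graphs with small Lipschitz constant, with a linear main term and a quadratic error in the exponent.

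Our aim is a distortion theorem for the operators \eqref{e:op}. It holds for every Lipschitz constant, it bounds the quadratic term from both sides, and in $C^1$ sets it gives the exact coefficient of that term.

\subsection{Main Results}

Write $y=(\wt y,y_d)\in\R^{d-1}\times\R$ and $\be_d=(\wt0,1)$. Let $m>0$, and let $\Gamma:\R^{d-1}\to\R$ satisfy
\begin{equation}\label{e:Lip}
\Gamma(\wt 0)=0,\qquad|\Gamma(\wt y)-\Gamma(\wt z)|\le m|\wt y-\wt z|.
\end{equation}
Put $D:=\{y:y_d>\Gamma(\wt y)\}$. Near a boundary point, every Lipschitz open set has this form after a rigid motion, and the class \eqref{e:op} is invariant under rigid motions. Every point of $D$ lies vertically above a boundary point, so we state our estimates at the points $r\be_d$.

\begin{defn}
For $R>0$, let $\sH(R)$ be the family of nonnegative functions $h$ on $\R^d$ that are $\sL^\alpha$-harmonic in $D\cap B(0,R)$, vanish continuously on $B(0,R)\setminus D$, and satisfy $h((R/2)\be_d)>0$. We say that $D$ has \emph{standard decay at $0$} if $h(r\be_d)\asymp r^{\alpha/2}$ as $r\to0$, for all $R>0$ and $h\in\sH(R)$.
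\end{defn}

The operator enters our formula through the kernel
\begin{equation}\label{e:K}
K(y):=\int_0^\infty p_t(y)\frac{dt}t=\frac{\alpha}{|y|^d}\int_0^\infty s^{d-1}p_1(sy/|y|)\,ds.
\end{equation}
It is even and homogeneous of degree $-d$, and $\int_{\bS^{d-1}}K=\alpha$. For the fractional Laplacian, $K(y)=\alpha|\bS^{d-1}|^{-1}|y|^{-d}$.

\begin{defn}
Let $\gamma(\wt y,\wt z):=\Gamma(\wt y+\wt z)-\Gamma(\wt y)-\Gamma(\wt z)$. For $0<r\le R$, the \emph{signed area} and the \emph{energy} are
\begin{align*}
\sA(r,R)&:=\frac12\int_{r<|y|<R}\big(\ind_{D^c}(y)-\ind_D(y)\big)K(y)\,dy,\\
\sE(r,R)&:=\frac12\int_{r<|\wt y|<R}\int_{|\wt z|<|\wt y|}\gamma(\wt y,\wt z)^2K(\wt y,0)K(\wt z,0)\,d\wt z\,d\wt y.
\end{align*}
\end{defn}

\begin{thm}\label{t:main}
Let $\sL^\alpha$ be as in \eqref{e:op} and let $\Gamma$ satisfy \eqref{e:Lip}. There exist constants $C>1$ and $0<\lambda_-\le1\le\lambda_+$, depending only on $d,\alpha_0,A_0$ and $m$, such that for all $R>0$, $h\in\sH(R)$ and $r\in(0,R/2]$,
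\begin{equation}\label{e:main}
C^{-1}\Big(\frac rR\Big)^{\alpha/2}e^{-\sA(r,R)-\lambda_+\sE(r,R)}\le\frac{h(r\be_d)}{h((R/2)\be_d)}\le C\Big(\frac rR\Big)^{\alpha/2}e^{-\sA(r,R)-\lambda_-\sE(r,R)}.
\end{equation}
Moreover, $\lambda_-\to1$ and $\lambda_+\to1$ as $m\to0$.
\end{thm}

The last assertion gives the second-order term exactly in all $C^1$ open sets.

\begin{cor}\label{c:C1}
Suppose in addition that $\Gamma$ is $C^1$ and $\nabla\Gamma(\wt0)=0$. For every $\eps\in(0,1)$, \eqref{e:main} holds for $R\le1$ with $\lambda_\pm=1\pm\eps$, and with $C$ depending also on $\eps$ and on the modulus of continuity of $\nabla\Gamma$ at $\wt0$. In particular,
\[
\log\frac{h(r\be_d)}{r^{\alpha/2}}=-\sA(r,R)-(1+o(1))\,\sE(r,R)+O(1)\qquad\text{as }r\to0.
\]
\end{cor}

As in \cite{CS}, a \emph{modulus of continuity} is a nondecreasing function $\ell:(0,1]\to(0,\infty)$ such that $\ell(0+)=0$ and $\ell(u)/u$ is almost decreasing. We set $\ell(u)=\ell(1)$ for $u>1$. The graph functions of a $C^{1,\ell}$ open set satisfy
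\begin{equation}\label{e:C1l}
\Gamma(\wt0)=0,\qquad\nabla\Gamma(\wt0)=0,\qquad|\nabla\Gamma(\wt y)-\nabla\Gamma(\wt z)|\le\Lambda\ell(|\wt y-\wt z|).
\end{equation}
The next result identifies the best $\lambda$ in \eqref{e:CS}, with no further scaling condition on $\ell$.

\begin{cor}\label{c:best}
Let $\ell$ be a modulus of continuity, let $\Lambda>0$, and put $\lambda_*:=\frac\Lambda2\int_{\bS^{d-2}}K(\xi,0)\,d\xi$.

\noindent(i) For every $\eps>0$ there exists $C=C(d,\alpha_0,A_0,\ell,\Lambda,\eps)$ such that, if \eqref{e:C1l} holds, then for all $R\le1$, $h\in\sH(R)$ and $r\in(0,R/2]$,
\[
\bigg|\log\frac{h(r\be_d)}{h((R/2)\be_d)}-\frac\alpha2\log\frac rR\bigg|\le(\lambda_*+\eps)\int_r^R\frac{\ell(u)}u\,du+C.
\]
(ii) Suppose that $\ell(u)/u$ is nonincreasing and $\int_0^1\ell(u)u^{-1}du=\infty$. For each choice of sign there exists $\Gamma$ satisfying \eqref{e:C1l} such that, for all $h\in\sH(1)$,
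\[
\log\frac{h(r\be_d)}{r^{\alpha/2}}=(\pm\lambda_*+o(1))\int_r^1\frac{\ell(u)}u\,du\qquad\text{as }r\to0.
\]
\end{cor}

Since $\lambda_->0$, the energy always speeds up the decay. This yields criteria that need no regularity beyond \eqref{e:Lip}. Standard decay for $\overline D^c$ is defined along $-\be_d$.

\begin{cor}\label{c:crit}
Let $\Gamma$ satisfy \eqref{e:Lip}. Any two of the following statements imply the third:
\[
\text{(a) $D$ has standard decay at $0$;}\qquad\text{(b) }\sup_{r\le1}|\sA(r,1)|<\infty;\qquad\text{(c) }\sE(0+,1)<\infty.
\]
Moreover, $D$ and $\overline D^c$ both have standard decay at $0$ if and only if (b) and (c) hold.
\end{cor}

Let $p^D(t,x,y)$ be the Dirichlet heat kernel of $\sL^\alpha$ in $D$. For $x\in D$, let $\sA_x$ and $\sE_x$ be the signed area and the energy of the set $D-(\wt x,\Gamma(\wt x))$. With $R=t^{1/\alpha}$ and $r=(x_d-\Gamma(\wt x))\wedge R$, put $\Psi_\pm(t,x):=(r/R)^{\alpha/2}e^{-\sA_x(r,R)-\lambda_\pm\sE_x(r,R)}$.

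\begin{cor}\label{c:heat}
For every $T>0$ there exists $C=C(\sL^\alpha,D,T)$ such that
\[
C^{-1}\Psi_+(t,x)\Psi_+(t,y)\le\frac{p^D(t,x,y)}{p_t(y-x)}\le C\Psi_-(t,x)\Psi_-(t,y),\qquad t\in(0,T],\ x,y\in D.
\]
\end{cor}

\begin{example}\label{x:ex}
(i) Consider the fractional Laplacian in the plane and $\Gamma(s)=m|s|$. Then $\sA(r,R)=\frac\alpha\pi(\arctan m)\log\frac Rr$ and $\sE(r,R)=(\frac{\alpha m}\pi)^2\log\frac Rr$. So the decay exponent in this sector is
\[
\frac\alpha2+\frac\alpha\pi\arctan m+(1+o(1))\Big(\frac{\alpha m}\pi\Big)^2\qquad\text{as }m\to0.
\]
For $\alpha=2$ this agrees with the classical exponent $\pi/(\pi-2\arctan m)$.

\noindent(ii) If $\Gamma$ is odd, then $\sA=0$. For every modulus $\ell$ with $\int_0^1\ell(u)^2u^{-1}du=\infty$, there is an odd $\Gamma$ satisfying \eqref{e:C1l} with $\sE(r,1)\asymp\int_r^1\ell(u)^2u^{-1}du$ as $r\to0$; see Section \ref{s:cor}. In this case the decay is faster than standard on \emph{both} sides of the boundary.
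\end{example}

\begin{remark}
If $\sE(0+,1)<\infty$, then \eqref{e:main} determines $h$ up to a bounded factor. If $\sE(0+,1)=\infty$, a factor $e^{o(\sE)}$ remains undetermined in $C^1$ sets, and a factor $e^{O(\sE)}$ in Lipschitz sets. In particular, we do not decide statement (a) of Corollary \ref{c:crit} when $\sA$ and $\sE$ both diverge and cancel to this precision.
\end{remark}

The proof uses neither barriers nor the boundary Harnack principle. It is modelled on the fluctuation identities of Sparre Andersen \cite{SA54} and Spitzer \cite{Spi56}, which compute the probability that a random walk stays in a half-line, and in which the measure \eqref{e:K} has its origin. Mogul'ski\u\i\ and Pe\v cerski\u\i\ \cite{MP77} obtained a related identity for semigroups in $\R^d$. For the upper bound in \eqref{e:main}, we replace these identities by an inequality, proved by counting dimensions in a free Lie algebra. The gain $e^{-\lambda_-\sE}$ comes from pairs $y,z$ that lie on one side of $\partial D$ while $y+z$ lies on the other. For the lower bound, we say that the path is higher at time $t$ than at an earlier time $s$ if $X_t-X_s\in D$. This relation is not transitive, so the path may have no lowest point. We show that it has an almost lowest point with probability at least about $e^{-2\sE}$. This bounds from below the product of the survival probabilities in $D$ and in $\overline D^c$. The upper bound for $\overline D^c$ then gives the lower bound for $D$.

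Section \ref{s:prelim} collects basic estimates. Sections \ref{s:upper} and \ref{s:lower} contain the upper and lower bounds for the survival probability. Theorem \ref{t:main} is proved in Section \ref{s:main}, and its corollaries in Section \ref{s:cor}. The appendix proves bounds on $p_t$ that are uniform in $\alpha$.

\smallskip
\noindent\textbf{Notations}: We put $M:=m\vee1$. Unless stated otherwise, $c,C$ are positive constants that depend only on $d,\alpha_0,A_0,M$ and may change from line to line. In particular, they do not depend on $m$ when $m\le1$. We identify a density with its measure, so that $K(B)=\int_BK$. The last coordinate of $X_t$ is $X^d_t$. The set $\bS^0$ carries the counting measure.

\section{Preliminary results}\label{s:prelim}

\subsection{Basic estimates for $\sL^\alpha$}

We have $\int(1\wedge|y|^2)j(y)dy\le C$. Apply Dynkin's formula to a rescaling of a smooth nonnegative function that vanishes at $0$ and equals $1$ outside $B(0,1)$. This gives, for every stopping time $\tau$ with finite mean,
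\begin{equation}\label{e:dynkin}
\P_x(|X_\tau-x|\ge s)\le Cs^{-\alpha}\E_x\tau,\qquad s>0.
\end{equation}

\begin{lemma}\label{l:dens}
We have $p_t(y)\le Ct(t^{1/\alpha}+|y|)^{-d-\alpha}$ and $|\nabla p_1|\le C$. For every $N>0$ there exists $c(N)>0$, depending also on $d,\alpha_0,A_0$, such that $p_1\ge c(N)$ on $B(0,N)$.
\end{lemma}

The proof is in the appendix. By \eqref{e:dynkin}, the bound $p_t\le Ct^{-d/\alpha}$ and the Markov property,
\begin{equation}\label{e:exit}
\P(\tau_{B(0,s)}\le t)\le Cts^{-\alpha},\qquad cs^\alpha\le\E\tau_{B(0,s)}\le\sup_x\E_x\tau_{B(0,s)}\le Cs^\alpha.
\end{equation}
If $V$ is bounded and open, $x\in V$, and $f\ge0$ vanishes near $\overline V$, the L\'evy system formula gives
\begin{equation}\label{e:levy}
\E_xf(X_{\tau_V})=\E_x\int_0^{\tau_V}\!\!\int f(v)j(v-X_t)\,dv\,dt.
\end{equation}
We use the Harnack inequality of \cite[Theorem 11.1]{CS09}, in the form given in \cite[Proposition 2.1]{CS}.

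\begin{prop}\label{p:harnack}
There exists $C=C(d,\alpha_0,A_0)$ such that, if $h\ge0$ is $\sL^\alpha$-harmonic in $B(x,s)$, then $h(y)\le Ch(z)$ for all $y,z\in B(x,s/2)$.
\end{prop}

By Lemma \ref{l:dens} and \eqref{e:K}, $K(y)\asymp|y|^{-d}$, and the kernels $K$ of all operators \eqref{e:op} are equicontinuous on $\bS^{d-1}$. So there is a bounded function $\omega\ge1$, depending only on $d,\alpha_0,A_0$, with $\omega(0+)=1$ and
\begin{equation}\label{e:omega}
\omega(s)^{-1}\le K(y)/K(\wt y,0)\le\omega(s)\qquad\text{if }|y_d|\le s|\wt y|.
\end{equation}
Let $K_R(y):=\int_0^\infty e^{-t/R^\alpha}p_t(y)t^{-1}dt$. Since $\P(|X_t|<R)\le1\wedge CR^dt^{-d/\alpha}$, we have $(K-K_R)(B(0,R))\le C$. Hence
\begin{equation}\label{e:KR}
(K-K_R)(B(0,NR))\le C+2\log N,\qquad N\ge1.
\end{equation}

\subsection{Basic results for $D$, $\sA$ and $\sE$}

Let $\rho(y):=y_d-\Gamma(\wt y)$. This function is $2M$-Lipschitz and $D=\{\rho>0\}$. We have
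\begin{equation}\label{e:gamma}
\rho(y)+\rho(z)-\rho(y+z)=\gamma(\wt y,\wt z),\qquad|\gamma(\wt y,\wt z)|\le2m(|\wt y|\wedge|\wt z|),
\end{equation}
and $\gamma$ is $2m$-Lipschitz in each variable. Put $d\mu:=K(\wt y,0)K(\wt z,0)\,d\wt y\,d\wt z$, so that
\[
\sE(r,R)=\frac14\int_{r<|\wt y|\vee|\wt z|<R}\gamma^2d\mu.
\]
It is convenient to replace $\sA$ by
\[
I(r,R):=K(\{r<|y|<R\}\setminus D)=\frac\alpha2\log\frac Rr+\sA(r,R).
\]
Both $I$ and $\sE$ are additive over adjacent intervals. The sets $D$ and $D^c$ contain the cones $\{y_d>M|\wt y|\}$ and $\{y_d<-M|\wt y|\}$. This and \eqref{e:gamma} give a constant $\beta=\beta(d,\alpha_0,A_0,M)>0$ with
\begin{equation}\label{e:rates}
\beta\log\frac Rr\le I(r,R)\le(\alpha-\beta)\log\frac Rr,\qquad0\le\sE(r,R)\le Cm^2\log\frac Rr.
\end{equation}
Also, $K(\{|y|>r,\ |\rho(y)|\le r\})\le Cr\int(r\vee|\wt y|)^{-d}d\wt y\le C$. Together with \eqref{e:KR}, this yields
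\begin{equation}\label{e:KI}
K_R(\{\rho\le-r\})\ge I(r,R)-C.
\end{equation}

Let $\zeta_R$ be an exponential random variable with mean $R^\alpha$, independent of $X$. Define
\[
\Phi(r,R):=\P_{r\be_d}(\tau_D>\zeta_R),\qquad r,R>0.
\]
The set $-\overline D^c$ lies above the graph of $\check\Gamma(\wt y):=-\Gamma(-\wt y)$. We mark the quantities associated with $\check\Gamma$ by a check. Since $K$ is even,
\begin{equation}\label{e:dual}
\check\sA=-\sA,\qquad\check\sE=\sE,\qquad I(r,R)+\check I(r,R)=\alpha\log(R/r).
\end{equation}

\section{Upper bound for the survival probability}\label{s:upper}

This section is devoted to the following estimate.

\begin{prop}\label{p:upper}
There exists $\lambda_-=\lambda_-(d,\alpha_0,A_0,m)\in(0,1]$, with $\lambda_-\to1$ as $m\to0$, such that
\[
\Phi(r,R)\le Ce^{-I(r,R)-\lambda_-\sE(r,R)}\qquad\text{for all }0<r\le R.
\]
\end{prop}

\subsection{Counting lemmas}

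We work in the free associative algebra over $\R$ with letters $1,2,\dots$. For a finite set $A$ of letters, let $\sW_A$ be the span of the words that use each letter of $A$ exactly once and no other letter. Let $\fL_A\subset\sW_A$ be the span of the iterated commutators with the same property.

Let $\ad$ be the algebra homomorphism that sends each letter $a$ to the linear map $[a,\cdot\,]$. By the Jacobi identity, $\ad(x)=[x,\cdot\,]$ for all $x\in\fL_A$. Induction on $|A|$ then shows that, for each $c\in A$,
\begin{equation}\label{e:ad}
\text{the map }\sW_{A\setminus\{c\}}\to\fL_A,\quad w\mapsto\ad(w)c,\quad\text{is onto.}
\end{equation}
In particular, $\dim\fL_A\le(|A|-1)!$. The next lemma adapts the straightening argument from the proof of the Poincar\'e--Birkhoff--Witt theorem; see \cite{Reu93} for background.

\begin{lemma}\label{l:pbw}
Let $N$ be a nonempty finite set. Let $J_A\subset\sW_A$, $\emptyset\ne A\subset N$, be subspaces such that $J_A\sW_B\subset J_{A\cup B}$ for disjoint $A,B$. Put $k(A):=\dim\big(\fL_A/(\fL_A\cap J_A)\big)$. Then
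\[
\dim(\sW_N/J_N)\le\sum_\pi\prod_{A\in\pi}k(A),
\]
where the sum is over the partitions $\pi$ of $N$ in which no nonempty union $B$ of blocks has $J_B=\sW_B$.
\end{lemma}
\begin{proof}
For each $A$, extend a basis of $\fL_A\cap J_A$ to a basis of $\fL_A$ by adding $k(A)$ vectors. Let $F_i$ be the span of the products $x_1\cdots x_l$ with $l\le i$ and $x_a\in\fL_{A_a}$, where $\{A_1,\dots,A_l\}$ is a partition of $N$. Then $F_0=0$ and $F_{|N|}=\sW_N$.

Since $xy-yx=[x,y]$, the class modulo $F_{i-1}$ of a product of $i$ basis vectors does not depend on their order. If one factor lies in $J_A$, we move it to the front. If some of the blocks have a union $B$ with $J_B=\sW_B$, we move their factors to the front. In both cases the product lies in $J_N+F_{i-1}$. Hence the dimension of $(F_i+J_N)/(F_{i-1}+J_N)$ is at most the part of the stated sum with $|\pi|=i$. Now sum over $i$.
\end{proof}

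\begin{lemma}\label{l:count}
Let $\sF$ be a family of nonempty subsets of $N=\{1,\dots,n\}$. For each nonempty $B\subset N$, put $B':=B\setminus\{\max B\}$, and let $\sG_B$ be a family of nonempty sets $A\subset B'$ such that $A\notin\sF$ and $B\setminus A\notin\sF$. Let $n(B)$ be the number of permutations of $B'$ with no orbit in $\sG_B$. Then the number of orderings of $N$ all of whose nonempty initial segments belong to $\sF$ is at most
\[
\sum_\pi\prod_{B\in\pi}n(B),
\]
where the sum is over the partitions $\pi$ of $N$ such that every block, and every union of two blocks, belongs to $\sF$.
\end{lemma}
\begin{proof}
Let $J_B$ be the span of the words in $\sW_B$ that have a nonempty initial segment whose set of letters is not in $\sF$. The number to be bounded is $\dim(\sW_N/J_N)$, and $J_B=\sW_B$ for $B\notin\sF$. By Lemma \ref{l:pbw}, it suffices to show that $k(B)\le n(B)$. This is clear if $|B|=1$.

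Let $|B|\ge2$ and $c=\max B$. For $H\subset B'$, put $J'_H:=\sum_{A\in\sG_B,\,A\subset H}\fL_A\sW_{H\setminus A}$. If $A\in\sG_B$, $x\in\fL_A$ and $w\in\sW_{B'\setminus A}$, then $\ad(xw)c=xy-yx$ with $y=\ad(w)c\in\sW_{B\setminus A}$. Both $xy$ and $yx$ lie in $J_B$. So \eqref{e:ad} gives $k(B)\le\dim(\sW_{B'}/J'_{B'})$. By Lemma \ref{l:pbw} applied to $J'$, this is at most the sum of $\prod_{A\in\pi}(|A|-1)!$ over the partitions $\pi$ of $B'$ with no block in $\sG_B$. That sum equals $n(B)$.
\end{proof}

We also need a simple Poisson version of Janson's inequality \cite{Jan90}.

\begin{lemma}\label{l:poisson}
Let $L'$ be a finite measure on $\R^d$, and let $\sV\subset\R^d\times\R^d$ be a symmetric Borel set whose sections $\sN(y):=\{z:(y,z)\in\sV\}$ satisfy $L'(\sN(y))\le b$. The probability that no two points of a Poisson process with intensity $L'$ form a pair in $\sV$ is at most $\exp(-\frac12e^{-2b}L'^{\otimes2}(\sV))$.
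\end{lemma}
\begin{proof}
Call a configuration \emph{free} if it contains no such pair. Let $\Pi_s$ be a Poisson process with intensity $sL'$, and let $f(s):=\P(\Pi_s\text{ is free})$. Termwise differentiation of the series for $f$ gives
\[
-f'(s)=\int\P\big(\Pi_s\text{ is free and meets }\sN(y)\big)L'(dy).
\]
Keep only the configurations with exactly one point in $\sN(y)$. By Mecke's formula, the integrand is at least
\[
s\int_{\sN(y)}\P\big(\Pi_s\text{ is free and misses }\sN(y)\cup\sN(z)\big)L'(dz).
\]
The last probability is at least $e^{-2b}f(s)$, because restrictions of $\Pi_s$ to disjoint sets are independent and subsets of free configurations are free. Thus $-f'(s)\ge se^{-2b}L'^{\otimes2}(\sV)f(s)$, and the lemma follows by integration.
\end{proof}

\subsection{The discrete skeleton}

Fix $R>0$ and a time step $\theta>0$. Put $q:=e^{-\theta/R^\alpha}$ and, for Borel sets $E\subset\R^d$,
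\[
U(E):=(1-q)\sum_{n\ge0}q^n\,\P(X_\theta,X_{2\theta},\dots,X_{n\theta}\in E),\qquad L(y):=\sum_{k\ge1}\frac{q^k}kp_{k\theta}(y).
\]
Then $e^{-L(\R^d)}=1-q$. Splitting the sum at $k\theta=|y|^\alpha$ and using Lemma \ref{l:dens}, we get
\begin{equation}\label{e:sums}
\sum_{k\ge1}\frac{(k\theta)^s}kp_{k\theta}(y)\le C|y|^{s\alpha-d},\qquad s\in\{-\tfrac12,0,\tfrac12\}.
\end{equation}
In particular, $L\le CK$. For $y\ne0$, $L(y)$ is a Riemann sum that converges to $K_R(y)$ as $\theta\to0$.

\begin{lemma}\label{l:core}
There exists $\lambda=\lambda(d,\alpha_0,A_0,m)\in(0,1]$, with $\lambda\to1$ as $m\to0$, such that the following holds. Let $r\ge0$, $N\ge1$ and $E:=\{\rho>-r\}$. Let $S$ be a Borel subset of $\{(\wt y,\wt z):s_0\le|\wt y|,|\wt z|\le NR\}$ that is invariant under exchanging $\wt y$ and $\wt z$, where $s_0>0$ and $s_0\ge r/m$. Then
\[
\limsup_{\theta\to0}\,\log\big(U(E)e^{L(E^c)}\big)\le-\frac\lambda4\int_S(\gamma+r)^2d\mu+C\sqrt m\,(1+\log N).
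\]
\end{lemma}
\begin{proof}
\textbf{Step 1: the pairs.} Let $b:=b_0\wedge\sqrt m$, where $b_0\in(0,1)$ is a small constant fixed in Step 4. Let $\delta\in(0,1/3)$ solve $(1-3\delta)m/\delta=b$. Note that $b\to0$ and $\delta\to0$ as $m\to0$. Put $\rho_r:=\rho+r$ and $g:=\gamma+r$, so that $|g|\le3m(|\wt y|\wedge|\wt z|)$ on $S$. If $g\ne0$, then by \eqref{e:gamma} the three numbers
\[
\rho_r(y)/g,\qquad\rho_r(z)/g,\qquad-\rho_r(y+z)/g
\]
add up to $1$. Let $\sV$ be the set of $(y,z)$ such that $(\wt y,\wt z)\in S$, $g\ne0$ and all three numbers exceed $\delta$. Let $\sV_\pm:=\sV\cap\{\pm g>0\}$. On $\sV_+$ we have $y,z\in E$ and $y+z\notin E$. On $\sV_-$ we have $y,z\notin E$ and $y+z\in E$.

For fixed $(\wt y,\wt z)\in S$, the section of $\sV$ is a triangle of area $(1-3\delta)^2g^2/2$, on which $|y_d|\le5m|\wt y|$ and $|z_d|\le5m|\wt z|$. By \eqref{e:omega},
\begin{equation}\label{e:V}
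K^{\otimes2}(\sV)\ge\frac{(1-3\delta)^2}{2\,\omega(5m)^2}\int_Sg^2d\mu.
\end{equation}
For $x\in\R^d$, let $\sN(x):=\{w:(w,x)\in\sV\}$ and $\sN'(x):=\{w:(w,x-w)\in\sV\}$, and put $a:=|\rho_r(x)|$. For the pairs in these definitions, $\delta|g|\le a\le|g|\le3m|\wt w|$. So each of the two sets lies in $\{|\wt w|\ge a/(3m)\}$ and meets every vertical line in a set of length at most $ba/m$. If $x=y+z$ with $(y,z)\in\sV$, then also $a\le3m|z|$. Therefore
\begin{equation}\label{e:degree}
K(\sN(x))+K(\sN'(x))\le Cb,\qquad|\sN'(y+z)\cap B(z,|z|)|\le Cb|z|^d\quad\text{for }(y,z)\in\sV.
\end{equation}

\textbf{Step 2: reduction to a Poisson process.} Let $\xi_i:=X_{i\theta}-X_{(i-1)\theta}$ and $\xi_A:=\sum_{i\in A}\xi_i$. Define a finite measure $\bM$ as follows. Give weight $q^k/k$ to each $k\ge1$, and then sample $\xi_1,\dots,\xi_k$ and an independent uniform permutation of $\{1,\dots,k-1\}$. Let $\Sigma:=\xi_1+\dots+\xi_k$, and let $Z$ be the number of orbits $A$ of the permutation with $(\xi_A,\Sigma-\xi_A)\in\sV_-$. Since $Z\ge1$ implies $\Sigma\in E$, we have $L|_E=L'+L''$, where
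\[
L':=\bM(\Sigma\in\cdot\cap E,\ Z=0),\qquad L'':=\bM(\Sigma\in\cdot\,,\ Z\ge1).
\]
Apply Lemma \ref{l:count} with $\sF=\{A:\xi_A\in E\}$ and $\sG_B=\{A\subset B':(\xi_A,\xi_{B\setminus A})\in\sV_-\}$, and take expectations. By exchangeability, the expected number of orderings counted there is $n!\,\P(X_\theta,\dots,X_{n\theta}\in E)$. Disjoint blocks carry independent increments, and there are $n!/(k_1!\cdots k_l!)$ ordered partitions with block sizes $k_1,\dots,k_l$. Multiplying by $(1-q)q^n/n!$ and summing over $n$, we obtain
\[
U(E)\le e^{-L(\R^d)}\sum_{l\ge0}\frac1{l!}L'^{\otimes l}\big(\{y_i+y_{i'}\in E\text{ for all }i\ne i'\}\big).
\]
By Lemma \ref{l:poisson} for $\sV_+$ and \eqref{e:degree}, this gives
\begin{equation}\label{e:gain}
-\log\big(U(E)e^{L(E^c)}\big)\ge\bM(Z\ge1)+\tfrac12e^{-Cb}L'^{\otimes2}(\sV_+).
\end{equation}

\textbf{Step 3: moments of $Z$.} For a uniform permutation of $k-1$ letters, the expected number of orbits of size $n\le k-1$ is $1/n$. The expected number of ordered pairs of distinct orbits of sizes $n$ and $l$, where $n+l\le k-1$, is $1/(nl)$. Since $\sV_-$ is symmetric and $\frac1{n(n+i)}+\frac1{i(n+i)}=\frac1{ni}$,
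\[
\int Z\,d\bM=\sum_{n,i\ge1}\frac{q^{n+i}}{n(n+i)}\int_{\sV_-}p_{n\theta}(y)p_{i\theta}(z)\,dy\,dz=\frac12L^{\otimes2}(\sV_-).
\]
For the second moment, let $y$ and $w$ be the sums over the two orbits, and let $v$ be the sum of the remaining $i\ge1$ increments. Put $z=w+v$. We have $\frac1{nl(n+l+i)}\le\frac1{nli}(1\wedge\sqrt{i/l})$. So \eqref{e:sums} gives
\[
\int Z(Z-1)\,d\bM\le C\int_{\sV_-}\frac1{|y|^d}\int_{\sN'(y+z)}\frac{1\wedge(|z-w|/|w|)^{\alpha/2}}{|w|^d|z-w|^d}\,dw\,dy\,dz.
\]
By \eqref{e:degree}, the part of the inner integral where $|z-w|\ge|z|/2$ is at most $Cb|z|^{-d}$. On the other part, $|w|\ge|z|/2$. Since $\int_B|v|^{\alpha/2-d}dv\le C|B|^{\alpha/(2d)}$ for every Borel set $B$, \eqref{e:degree} bounds this part by $Cb^{\alpha/(2d)}|z|^{-d}$. Put $b_1:=b^{\alpha_0/(2d)}\ge b$. As $\ind_{\{Z\ge1\}}\ge Z-Z(Z-1)/2$, we get
\[
\bM(Z\ge1)\ge\tfrac12L^{\otimes2}(\sV_-)-Cb_1K^{\otimes2}(\sV).
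\]

\textbf{Step 4: conclusion.} The mass of $L''$ is at most $\int Z\,d\bM\le CK^{\otimes2}(\sV)$. Hence, by \eqref{e:degree},
\[
L'^{\otimes2}(\sV_+)\ge L^{\otimes2}(\sV_+)-2(L''\otimes L)(\sV_+)\ge L^{\otimes2}(\sV_+)-CbK^{\otimes2}(\sV).
\]
So the right-hand side of \eqref{e:gain} is at least $\frac12L^{\otimes2}(\sV)-C_1b_1K^{\otimes2}(\sV)$, with $C_1$ independent of $b_0$. By dominated convergence, \eqref{e:KR} and \eqref{e:degree},
\[
\lim_{\theta\to0}L^{\otimes2}(\sV)=K_R^{\otimes2}(\sV)\ge K^{\otimes2}(\sV)-Cb(1+\log N).
\]
Choose $b_0$ so that $C_1b_0^{\alpha_0/(2d)}\le1/4$. By \eqref{e:V}, the lemma holds with $\lambda=(1-2C_1b_1)(1-3\delta)^2\omega(5m)^{-2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:upper}]
Let $E=\{\rho>-r\}$ and $S=\{r/m\le|\wt y|,|\wt z|\le R\}$. Since $\P(\lfloor\zeta_R/\theta\rfloor=n)=(1-q)q^n$, we have $\Phi(r,R)\le U(E)$. By Fatou's lemma and \eqref{e:KI}, $\liminf_{\theta\to0}L(E^c)\ge I(r,R)-C$. By \eqref{e:gamma},
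\[
\sE(r,R)-\frac14\int_S\gamma^2d\mu\le Cm^2\int_{|\wt y|>r}\frac{|\wt y|\wedge(r/m)}{|\wt y|^d}\,d\wt y\le C,\qquad r^2\mu(S)\le Cm^2.
\]
Finally, $(\gamma+r)^2\ge(1-\eps)\gamma^2-r^2/\eps$ with $\eps=m/(2M)$. So Lemma \ref{l:core} with $N=1$ gives the result with $\lambda_-=(1-\eps)\lambda$.
\end{proof}

We record two consequences. By \eqref{e:dual}, and by \eqref{e:rates} applied at the boundary point below $y$,
\begin{equation}\label{e:conseq}
\Phi(r,R)\check\Phi(r,R)\le C\big(1\wedge(r/R)\big)^\alpha,\qquad\P_y(\tau_D>\zeta_R)\le C(\rho(y)/R)^\beta
\end{equation}
for all $r,R>0$ and $y\in D$.

\section{Lower bound for the survival probability}\label{s:lower}

We now prove a matching lower bound over ranges of scales with bounded energy.

\begin{prop}\label{p:lower}
There exist constants $c>0$, $\eps_0\in(0,1]$ and $N_0>1$, and for each $T\ge1$ a constant $m_T=m_T(d,\alpha_0,A_0)\in(0,1]$, such that
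\[
\Phi(r,R)\ge c\,e^{-I(r,R)-\sE(r,R)}
\]
whenever $0<r\le R$ and one of the following holds:

(i) $\sE(r/N_0,N_0R)\le\eps_0$;\qquad(ii) $m\le m_T$ and $\sE(r,R)\le T$.

\noindent The constant $c$ does not depend on $T$.
\end{prop}

\subsection{Almost lowest points}

Throughout this section, $X_0=0$, $\zeta=\zeta_R$, and all times belong to $[0,\zeta)$. For $s\le t$, put $F(s,t):=\rho(X_t-X_s)$ and $F(t,s):=-F(s,t)$. Define
\[
\sigma(t):=\sup_sF(s,t)\ge0,\qquad\sigma_*:=\inf_t\sigma(t).
\]
If $\Gamma=0$, then $\sigma(t)=X_t^d-\inf_sX^d_s$ and $\sigma_*=0$. In general, $\sigma$ is a bounded function, and for $s\le t$,
\begin{equation}\label{e:sigma}
|F(s,t)|\le\sigma(s)\vee\sigma(t),\qquad|\sigma(t)-\sigma(s)|\le2M\sup_{u,v\in[s,t]}|X_u-X_v|.
\end{equation}
The \emph{defect} of three times $t_1,t_2,t_3$ is $|F(t_1,t_2)+F(t_2,t_3)+F(t_3,t_1)|$. It does not depend on their order, and it vanishes if two of them coincide. If $t_1<t_2<t_3$, then by \eqref{e:gamma} it equals $|\gamma(\wt y,\wt z)|$, where $y=X_{t_2}-X_{t_1}$ and $z=X_{t_3}-X_{t_2}$.

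For a given path, call $a\in2^\Z$ \emph{closed} if $a>\sigma_*$ and, for each $A\in\{a,2a,4a,\dots,64a\}$ and all times $t,u$,
\begin{equation}\label{e:closed}
\sigma(t)\le A\ \text{ and }\ F(t,u)\le A\quad\Longrightarrow\quad\sigma(u)\le4A.
\end{equation}
All large $a$ are closed. So if $\sigma_*>0$, there is a smallest closed number.

\begin{lemma}\label{l:triple}
Suppose that $\sigma_*>0$, and let $a$ be the smallest closed number. Then there are $t_1<t_2<t_3$ with $\sigma(t_i)\le16a$ and with defect at least $a/8$.
\end{lemma}
\begin{proof}
We first find $t,u$ such that
\[
\sigma(t)\le a,\qquad F(t,u)\le a,\qquad\sigma(u)\ge a/2,\qquad\sigma(t)+F(t,u)\le\sigma(u)/2.
\]
If $\sigma_*\ge a/2$, take any $t$ with $\sigma(t)\le a$, and then $u$ with $F(u,t)\ge\sigma(t)-a/4$. Otherwise \eqref{e:closed} fails for $A=a/2$, since $a/2$ is not closed, and we take $t,u$ for which it fails.

By \eqref{e:closed}, $\sigma(u)\le4a$. Choose $v$ with $F(v,u)\ge\frac34\sigma(u)$. Then $F(u,v)\le0$, so $\sigma(v)\le16a$. Finally,
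\[
F(v,u)+F(u,t)+F(t,v)\ge\tfrac34\sigma(u)-F(t,u)-\sigma(t)\ge\tfrac14\sigma(u)\ge a/8.\qedhere
\]
\end{proof}

The next lemma bounds the law of the increments between almost lowest points by a product of copies of $K$. Its proof uses cyclic rearrangements of the path, as in \cite{Spi56}. Probabilities of events defined by the existence of times may be read as outer probabilities.

\begin{lemma}\label{l:multi}
Let $\eta>0$ and $\varrho:=10^{-6}\eta/M$.

\noindent(i) If $\eta\le R$, then $\P(\sigma_*<\eta)\le C(R/\eta)^\alpha\Phi(2\eta,R)\check\Phi(2\eta,R)$.

\noindent(ii) Let $k\in\{2,3\}$ and $W\subset(\R^d)^k$. Let $W^*$ be the set of $(y_1,\dots,y_k)$ for which there is $w\in W$ with $|y_i-w_i|<6\varrho$ and $|\rho(y_i)|\le2\eta$ for all $i$. Then
\[
\P\big(\exists\,t_0<\dots<t_k:\ \max_i\sigma(t_i)\le\eta,\ (X_{t_i}-X_{t_{i-1}})_{i=1}^k\in W\big)\le CK^{\otimes k}(W^*).
\]
\end{lemma}
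\begin{proof}
Let $\tau_0:=0$ and $\tau_{n+1}:=\inf\{t>\tau_n:|X_t-X_{\tau_n}|\ge\varrho\}$. Consider the events
\[
B_t(a):=\{\rho(X_t-X_u)\le a\text{ for all }u\le t\},\qquad G_t(a):=B_t(a)\cap\{\rho(X_u)\ge-a\text{ for all }u\le t\}.
\]
For $t\in[\tau_n,\tau_{n+1})$, the event $B_{\tau_n}(\frac32\eta)$ implies $B_t(\frac74\eta)$, and likewise for $G$. Put
\[
b:=\sum_{n\ge0}\E\big[e^{-\tau_n/R^\alpha};B_{\tau_n}(\tfrac32\eta)\big],\qquad\kappa:=\sum_{n\ge0}\P\big(G_{\tau_n}(\tfrac32\eta),\ X_{\tau_n}\in\cdot\,\big).
\]
If $\sigma(t)\le\eta$ and $\tau_n\le t<\tau_{n+1}$, then $\sigma(\tau_n)\le\frac32\eta$ by \eqref{e:sigma}. Replace each $t_i$ by the corresponding $\tau_{n_i}$, sum over $n_0\le\dots\le n_k$, and use the strong Markov property. The probability in (i) is then at most $b\,\Phi(2\eta,R)$. The probability in (ii) is at most
\begin{equation}\label{e:multi1}
b\,\Phi(2\eta,R)\,\kappa^{\otimes k}(W'),
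\end{equation}
where $W'$ is the set of $(y_i)$ such that $|y_i-w_i|<3\varrho$ for some $w\in W$ with $\max_i|\rho(w_i)|\le\eta$.

By time reversal, $\P(B_t(a))=\P(\rho(X_u)\le a\text{ for all }u\le t)$. Since $X$ is symmetric, it follows that
\[
b\,\E[\tau_1\wedge\zeta]\le\int_0^\infty e^{-t/R^\alpha}\P(B_t(\tfrac74\eta))\,dt\le R^\alpha\check\Phi(2\eta,R).
\]
By \eqref{e:exit}, $\E[\tau_1\wedge\zeta]\ge c(\eta\wedge R)^\alpha$. This proves (i). With \eqref{e:conseq}, it also gives $b\,\Phi(2\eta,R)\le C$ for all $\eta>0$. In view of \eqref{e:multi1}, (ii) follows if we find a probability measure $\chi$ on $B(0,3\varrho)$ with $\kappa*\chi\le CK$.

Let $\chi_0$ be the normalized expected occupation measure of $X$ up to time $\tau_1$. Since $\E\tau_1\ge c\eta^\alpha$,
\[
\kappa*\chi_0\le C\eta^{-\alpha}\int_0^\infty\P(G_t(2\eta),\ X_t\in\cdot\,)\,dt.
\]
Put $s:=\eta^\alpha$, and let $\chi_\pm$ be the law of $X_s$ conditioned to lie in $B(\pm3\eta\be_d,\varrho)$. By Lemma \ref{l:dens}, both conditions have probability at least $c$. Take a path in $G_t(2\eta)$. Attach before it a piece of duration $s$ with increment in $B(3\eta\be_d,\varrho)$, and after it one with increment in $B(-3\eta\be_d,\varrho)$. The new path belongs to $H_{t+2s}$, where
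\[
H_t:=\{\rho(X_u)>0>\rho(X_t-X_u)\text{ for all }u\in[s,t-s]\}.
\]
So $\chi:=\chi_0*\chi_+*\chi_-$ satisfies
\begin{equation}\label{e:multi2}
\kappa*\chi\le Cs^{-1}\int_{2s}^\infty\P(H_t,\ X_t\in\cdot\,)\,dt.
\end{equation}
Extend $(X_u)_{u\le t}$ by the rule $X_{u+t}=X_u+X_t$. The cyclic shifts $(X_{v+u}-X_v)_{u\le t}$, for $v=0,s,\dots,(\lfloor t/s\rfloor-1)s$, all have the same law and the same endpoint. At most one of them belongs to $H_t$. Indeed, if the shifts by $v<v'$ both did, the first would give $\rho(X_{v'}-X_v)>0$ and the second $\rho(X_{v'}-X_v)<0$. Hence $\P(H_t,X_t\in dy)\le2st^{-1}p_t(y)\,dy$, and \eqref{e:multi2} gives $\kappa*\chi\le CK$.
\end{proof}

Let $N\ge10^4$ and $\Omega_N:=\{|X_t-X_s|\le NR\text{ for all }s,t<\zeta\}$. By \eqref{e:exit},
\begin{equation}\label{e:Omega}
\P(\Omega_N^c)\le CN^{-\alpha_0}.
\end{equation}
For $a\in2^\Z$, we define two events.
\begin{itemize}
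\item $\Xi_a$: there are three times with $\sigma\le256a$ and with defect at least $a/9$.
\item $\Xi_a'$: there are four times with $\sigma\le256a$, such that the three increments of $X$ between consecutive times are longer than $Na$, and some three of the times have defect at least $a/9$.
\end{itemize}

\begin{lemma}\label{l:sum}
Let $0<r\le R$ and $\sE_N:=\sE(r/(40M),2NR)$. With $C$ independent of $N$,
\[
\sum_{a>r/2}\P(\Xi_a\cap\Omega_N)\le C\sE_N,\qquad\text{and, if }m\le1,\qquad\sum_{a>r/2}\P(\Xi'_a\cap\Omega_N)\le C\sE_N/N.
\]
\end{lemma}
\begin{proof}
By \eqref{e:gamma}, both events are empty unless $a\le18MNR$. Apply Lemma \ref{l:multi}(ii) with $\eta=256a$. Passing from $W$ to $W^*$ changes a defect by at most $36M\varrho<a/100$, and changes a sum of at most two increments by less than $NR$. Integrating out the vertical coordinates, we obtain
\[
\P(\Xi_a\cap\Omega_N)\le Ca^2\mu(S_a),\qquad S_a:=\{|\wt y|,|\wt z|\le2NR,\ |\gamma|\ge a/10\}.
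\]
For $\Xi'_a$, the points of $W^*$ also satisfy $|\wt y_i|\ge Na/4$, since $|y_i|\le2|\wt y_i|+512a$. The function $f(\wt y):=|\wt y|^{-d}\ind_{\{|\wt y|\ge Na/4\}}$ on $\R^{d-1}$ satisfies $\int f\le C/(Na)$ and $(f*f)(\wt y)\le C|\wt y|^{-d}/(Na)$. We use the first bound if the omitted time is the first or the last one, and the second bound otherwise. This gives $\P(\Xi'_a\cap\Omega_N)\le CN^{-1}a^2\mu(S_a)$.

Finally, $\sum_{a>r/2}a^2\ind_{\{|\gamma|\ge a/10\}}\le C\gamma^2\ind_{\{|\gamma|>r/20\}}$, and $|\gamma|>r/20$ implies $|\wt y|,|\wt z|>r/(40M)$.
\end{proof}

\subsection{Proof of Proposition \ref{p:lower}}

By scaling, we may take $R=1$. We will show that, in both cases,
\begin{equation}\label{e:goal}
\P(\sigma_*<r/2)\ge\tfrac12e^{-2\sE(r,1)}.
\end{equation}
This is enough. Indeed, Lemma \ref{l:multi}(i) then gives $\Phi(r,1)\check\Phi(r,1)\ge cr^\alpha e^{-2\sE(r,1)}$. We take $m_T$ so small that $(1-\lambda_-)T\le1$ for $m\le m_T$. Then, in both cases, Proposition \ref{p:upper} gives $\check\Phi(r,1)\le Ce^{-\check I(r,1)-\sE(r,1)}$, and the proposition follows from \eqref{e:dual}.

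\begin{proof}[Proof of \eqref{e:goal} in case (i)]
By Lemmas \ref{l:triple} and \ref{l:sum} and \eqref{e:Omega}, $\P(\sigma_*\ge r/2)\le CN^{-\alpha_0}+C\sE_N$. This is at most $1/2$ if we first choose $N$ large, then put $N_0=40MN$, and then choose $\eps_0$ small.
\end{proof}

\begin{proof}[Proof of \eqref{e:goal} in case (ii)]
Fix $\delta\in(0,1)$ and $N\ge10^4$; they will be chosen in terms of $T$. Assume that $Nm\le10^{-5}\delta$. We write $o(1)$ for quantities that tend to $0$ as $m\to0$ with $T,\delta,N$ fixed, uniformly in $\sL^\alpha$, $\Gamma$ and $r$. By \eqref{e:rates}, $\sE_N\le\sE(r,1)+o(1)$. Put
\[
\Omega':=\big(\{\sigma_*\ge r/2\}\cap\Omega_N\big)\setminus\textstyle\bigcup_{a>r/2}\Xi'_a.
\]
We let $\theta\to0$ along a sequence. Almost surely, for each such $\theta$, the values of $X^d$ at the points of the grid $\theta\Z$ are distinct. In Steps 1--3 we fix a path in $\Omega'$ with this property. Let $a>r/2$ and $t_1<t_2<t_3$ be given by Lemma \ref{l:triple}, and put $\eps:=4Nma$.

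\smallskip
\textbf{Step 1: three clusters.} By \eqref{e:gamma}, the points $X_{t_1}$ and $X_{t_3}$ are at distance at least $a/(16m)>10Na$ from $X_{t_2}$. Let $\sT:=\{\sigma\le256a\}$. Let $\sT_i$ be the set of $t\in\sT$ with $|X_t-X_{t_i}|\le Na$, where we also require $t<t_2$ if $i=1$, and $t>t_2$ if $i=3$. These three sets are disjoint.

They cover $\sT$, because any other $t\in\sT$ would, together with $t_1,t_2,t_3$, produce the event $\Xi'_a$. Moreover, all of $\sT_1$ precedes all of $\sT_2$. Otherwise there would be $s<t$ with $s\in\sT_2$ and $t\in\sT_1$, and the times $s,t,t_2,t_3$ would produce $\Xi_a'$. In the same way, $\sT_2$ precedes $\sT_3$.

Choose $t_i'\in\sT_i$ with $X^d_{t_i'}\le\inf_{\sT_i}X^d+\eps/2$. Then $F(t_i,t_i')\le2\eps$, so $\sigma(t_i')\le64a$ by \eqref{e:closed}. By right continuity and \eqref{e:sigma}, for all small $\theta$ the first grid point after $t_i'$ lies in $\sT$, and hence in $\sT_i$. Let $s_i$ minimize $X^d$ over the grid points of $\sT_i$, and put $H(t):=X^d_t-X^d_{s_i}$ for $t\in\sT_i$. For all small $\theta$ we have $H\ge-\eps$ on $\sT$. Then $F(t_i,s_i)\le2\eps$, and two applications of \eqref{e:closed} give
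\begin{equation}\label{e:cl1}
\sigma(s_i)\le64a,\qquad F(s_i,u)>64a\quad\text{for }u\notin\sT.
\end{equation}
Since the clusters are ordered in time and $\Gamma$ is $m$-Lipschitz,
\begin{equation}\label{e:cl2}
|F(s,t)-F(s_i,s_k)-H(t)+H(s)|\le\eps\qquad\text{for }s\in\sT_i,\ t\in\sT_k.
\end{equation}

\textbf{Step 2: there is no $i$ with $F(s_i,s_k)\ge\delta a$ for both $k\ne i$.} Suppose that there is one. For $t\in\sT_k$, put $V(t):=F(s_i,s_k)+H(t)$. Then $V\ge-\eps$ on $\sT$, and $V\ge\delta a-\eps$ on $\sT\setminus\sT_i$.

If $u\in\sT_i$ and $\sigma(u)\le64a$, then by \eqref{e:closed} every $v$ with $F(v,u)\ge0$ lies in $\sT$. So \eqref{e:cl2} gives
\begin{equation}\label{e:cl3}
\sigma(u)\le H(u)+2\eps.
\end{equation}
In particular, $\sigma_*\le\sigma(s_i)\le2\eps$.

Now let $A\in[10\eps,\delta a/4]$, $\sigma(t)\le A$ and $F(t,u)\le A$. Then $\sigma(u)\le4a$, so $t,u\in\sT$. By \eqref{e:cl2}, $V(t)\le F(s_i,t)+\eps\le A+\eps$. Hence $t\in\sT_i$ and $H(t)\le A+\eps$. By \eqref{e:cl2} again, $V(u)\le2A+2\eps$. Hence $u\in\sT_i$, and \eqref{e:cl3} gives $\sigma(u)\le4A$. It follows that a power of $2$ in $[10\eps,20\eps]$ is closed. This contradicts the minimality of $a$.

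\smallskip
\textbf{Step 3: an event for the skeleton.} Let $y:=X_{s_2}-X_{s_1}$ and $z:=X_{s_3}-X_{s_2}$. The defect of $t_1,t_2,t_3$ lies in $[a/8,48a]$, and $|\gamma(\wt y,\wt z)|$ differs from it by at most $2\eps$. Let $\eta\in2^\Z$ satisfy $\eta<|\gamma(\wt y,\wt z)|\le2\eta$. Then $a/18\le\eta\le49a$, and $r/36<\eta\le2N$.

Consider the numbers $F(s_1,s_2)=\rho(y)$, $F(s_2,s_3)=\rho(z)$ and $F(s_3,s_1)=-\rho(y+z)$. If they had different signs and all had modulus at least $\delta a$, Step 2 would be violated. So $(y,z)$ belongs to the set $W_\eta$ defined by the following conditions:
\begin{itemize}
\item $|y|,|z|\le N$, $\ \eta<|\gamma(\wt y,\wt z)|\le2\eta$, and $|\rho(y)|,|\rho(z)|\le1152\eta$;
\item the numbers $\rho(y)$, $\rho(z)$, $-\rho(y+z)$ have the same sign, or one of them has modulus at most $18\delta\eta$.
\end{itemize}
Put $l:=36N\eta\ge2Na$. By \eqref{e:gamma}, $|y|,|z|>2l$ on $W_\eta$. Define
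\[
\Gamma_\eta(\wt x):=\Gamma\big((1-l/|\wt x|)_+\wt x\big),\qquad\rho_\eta(x):=x_d-\Gamma_\eta(\wt x),\qquad E_\pm:=\{\pm\rho_\eta>0\}.
\]
The function $\Gamma_\eta$ satisfies \eqref{e:Lip}, it vanishes on $\{|\wt x|\le l\}$, and $|\Gamma_\eta-\Gamma|\le ml\le a$. Let $F_\eta$ be defined like $F$, with $\rho_\eta$ in place of $\rho$. Then $F_\eta(s_i,u)>0$ for every grid point $u\ne s_i$ that lies in $\sT_i$ or outside $\sT$. In the first case $F_\eta(s_i,u)=H(u)$, and in the second case we use \eqref{e:cl1}. Since the clusters are ordered, the grid points $u$ satisfy:
\begin{itemize}
\item[(a)] $X_{s_1}-X_u\in E_-$ for $u<s_1$, and $X_u-X_{s_3}\in E_+$ for $s_3<u<\zeta$;
\item[(b)] for $i=1,2$ and $s_i<u<s_{i+1}$, the vectors $v=X_u-X_{s_i}$ and $w=X_{s_{i+1}}-X_u$ are such that $|w|>l$ implies $v\in E_+$, and $|v|>l$ implies $w\in E_-$.
\end{itemize}
Let $Y_{\eta,\theta}$ be the event that some grid points $s_1<s_2<s_3<\zeta$ satisfy (a), (b) and $(y,z)\in W_\eta$. We have shown that almost every path in $\Omega'$ lies in $\bigcup_\eta Y_{\eta,\theta}$ for all small $\theta$. Here $\eta$ runs over the finite set $2^\Z\cap(r/36,2N]$. By Fatou's lemma,
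\begin{equation}\label{e:fatou}
\P(\Omega')\le\sum_\eta\limsup_{\theta\to0}\P(Y_{\eta,\theta}).
\end{equation}

\textbf{Step 4: the probability of $Y_{\eta,\theta}$.} Consider $n$ increments whose sum is longer than $2l$. At most one of their $n$ cyclic shifts has property (b). Indeed, suppose that two shifts have it. They consist of the same two blocks in opposite orders. Let $v,w$ be the sums of these blocks, labelled so that $|w|>l$. Then one order gives $v\in E_+$ and the other gives $v\in E_-$, which is impossible.

So the probability that $n$ increments have property (b) and have sum in $dy$ is at most $n^{-1}p_{n\theta}(y)dy$, for $|y|>2l$. Sum over the lengths of the four pieces of the walk, and reverse the first piece. Since $(1-q)^{-1}=e^{L(E_+^c)+L(E_-^c)}$, we get
\begin{equation}\label{e:Y}
\P(Y_{\eta,\theta})\le U(E_+)e^{L(E_+^c)}\cdot U(E_-)e^{L(E_-^c)}\cdot L^{\otimes2}(W_\eta).
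\end{equation}
Let $S_\eta:=\{|\wt y|,|\wt z|\le N,\ |\gamma|>\eta\}$ and $x_\eta:=\frac12\int_{S_\eta}\gamma^2d\mu$. By \eqref{e:gamma}, $|\wt y|,|\wt z|>r$ on $S_\eta$. Hence $x_\eta\le2\sE(r,1)+o(1)\le2T+o(1)$.

On $S_\eta$, the function $\gamma$ associated with $\Gamma_\eta$ differs from $\gamma$ by at most $3ml\le108Nm|\gamma|$. Apply Lemma \ref{l:core}, with $0$ in place of $r$, to $(\Gamma_\eta,S_\eta)$ and to $(\check\Gamma_\eta,-S_\eta)$. It shows that the product of the first two factors in \eqref{e:Y} has upper limit at most $e^{-x_\eta+o(1)}$ as $\theta\to0$.

For fixed $(\wt y,\wt z)$, the three numbers in the definition of $W_\eta$ add up to $\gamma$. So the section of $W_\eta$ lies in the union of a triangle of area $\gamma^2/2$ and a set of area at most $C\delta\eta^2$. Also $|y_d|\le Cm|\wt y|$ and $|z_d|\le Cm|\wt z|$ on $W_\eta$. By dominated convergence and \eqref{e:omega},
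\[
\lim_{\theta\to0}L^{\otimes2}(W_\eta)\le K^{\otimes2}(W_\eta)\le(1+C\delta+o(1))(x_\eta-x_{2\eta}).
\]
Now $(x_\eta-x_{2\eta})e^{-x_\eta}\le e^{-x_{2\eta}}-e^{-x_\eta}$, and the sum of these differences telescopes. So \eqref{e:fatou} gives
\[
\P(\Omega')\le1-e^{-2\sE(r,1)}+C\delta+o(1).
\]
With \eqref{e:Omega} and Lemma \ref{l:sum}, we conclude that
\[
\P(\sigma_*<r/2)\ge e^{-2\sE(r,1)}-C\delta-CN^{-\alpha_0}-CT/N-o(1).
\]
Choose $\delta$ and $N$, and then $m_T$, so that the error terms add up to at most $e^{-2T}/2$. This proves \eqref{e:goal}.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:main}

It remains to pass from survival probabilities to harmonic functions. Throughout this section, $h\in\sH(R)$. By Proposition \ref{p:harnack} and the continuous vanishing, $h$ is locally bounded in $B(0,R)$. Since $\delta_D\ge\rho/(2M)$, Proposition \ref{p:harnack} also gives a constant $k\ge d$ such that, for $s\le R/2$,
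\begin{equation}\label{e:chain}
c\Big(\frac{\rho(y)}s\Big)^k\le\frac{h(y)}{h(s\be_d)}\le C\Big(\frac s{\rho(y)}\Big)^k\quad\text{if }y\in D\cap B\Big(0,\frac s{8M}\Big)\text{ or }y=s'\be_d,\ 0<s'\le s.
\end{equation}
In the first case we use a chain of balls along the segments from $y$ to $y+s\be_d$ and from there to $s\be_d$. In the second case we use a chain along the vertical axis.

\begin{lemma}\label{l:hup}
Let $s_0:=R/(128M)$. Then $h(r\be_d)\le C\Phi(r,s_0)\,h((R/2)\be_d)$ for all $r\le s_0$.
\end{lemma}
\begin{proof}
We may assume that $R=1$ and $h(\be_d/2)=1$. Let $y\in D$ and $B(y,3s)\subset B(0,1)$. Put $V:=D\cap B(y,s)$ and $V_n:=V\cap\{\rho>1/n\}$. We split $h(y)=\E_yh(X_{\tau_{V_n}})$ according to whether the exit point lies in $B(y,s)$, in $B(y,2s)\setminus B(y,s)$, or outside $B(y,2s)$. The first part tends to $0$ as $n\to\infty$. We bound the second part by \eqref{e:dynkin} and the third by \eqref{e:levy}. By \eqref{e:exit},
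\begin{equation}\label{e:mean}
\E_y\tau_V\le\E_y[\tau_D\wedge\zeta_s]+\P_y(\tau_D>\zeta_s)\sup_x\E_x\tau_V\le Cs^\alpha\P_y(\tau_D>\zeta_s).
\end{equation}
Therefore
\[
h(y)\le C\P_y(\tau_D>\zeta_s)\bigg(\sup_{B(y,2s)}h+(2-\alpha)s^\alpha\int_{|v-y|\ge2s}\frac{h(v)\,dv}{|v-y|^{d+\alpha}}\bigg).
\]
Apply \eqref{e:levy} and \eqref{e:exit} in $B(\be_d/2,1/(16M))$, and Proposition \ref{p:harnack} in the concentric ball of four times the radius. This gives $(2-\alpha)\int h(v)(1+|v|)^{-d-\alpha}dv\le C$. Hence
\begin{equation}\label{e:hup}
h(y)\le C\P_y(\tau_D>\zeta_s)\Big(\sup_{B(y,2s)}h+s^{-d}\Big).
\end{equation}

We now derive a Carleson estimate by the usual weighted supremum argument. Let $w(y):=8s_0-|y|$ and $Q:=\sup_{B(0,8s_0)}w^kh<\infty$. Let $y\in D\cap B(0,8s_0)$ and $\eps\in(0,1)$. If $\rho(y)>\eps w(y)$, then $w(y)^kh(y)\le C\eps^{-k}$ by \eqref{e:chain}. Otherwise, \eqref{e:hup} with $s=w(y)/4$ and \eqref{e:conseq} give $w(y)^kh(y)\le C\eps^\beta(Q+1)$. Taking $\eps$ small, we get $Q\le C$. The lemma now follows from \eqref{e:hup} with $y=r\be_d$ and $s=s_0$.
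\end{proof}

\begin{lemma}\label{l:hlow}
For every $b\ge1$ there exist $N_1>1$ and $c_1>0$, depending only on $d,\alpha_0,A_0,M,b$, such that the following holds. If $0<r\le s\le R/N_1$ and
\begin{equation}\label{e:doubling}
\Phi(r,s')\le b\,(s/s')^{\alpha-\beta/2}\,\Phi(r,s)\qquad\text{for all }0<s'\le s,
\end{equation}
then $h(r\be_d)\ge c_1\Phi(r,s)\,h(s\be_d)$.
\end{lemma}
\begin{proof}
We may assume that $s=1$. In this proof, constants may depend on $b$. Put $x:=r\be_d$, $P:=\Phi(r,1)$ and $f(t):=\P_x(\tau_D>t)$. For $t\le1$ we have $f(t)\le2\Phi(r,t^{1/\alpha})\le2bPt^{\beta/4-1}$. So there is a constant $t\in(0,1/2)$ with $\int_0^{2t}f\le P/2$. Since $P=\int_0^\infty e^{-u}f(u)du$, it follows that $f(2t)\ge P/2$.

Let $V:=D\cap B(x,N)$ with $N\ge1$. By \eqref{e:dynkin},
\[
\P_x(\tau_V\le t<\tau_D)\le CN^{-\alpha}\E_x[\tau_D\wedge t]\le CN^{-\alpha_0}P.
\]
By the Markov property and \eqref{e:conseq},
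\[
\P_x(\tau_D>2t,\ \rho(X_t)<\eps)\le Cf(t)(\eps t^{-1/\alpha})^\beta\le C\eps^\beta P.
\]
We can therefore fix $N$ and $\eps$ such that $\P_x(\tau_V>t,\ \rho(X_t)\ge\eps)\ge P/4$.

Take $N_1:=16M(N+1)$. The exit times from $V\cap\{\rho>1/n\}$ increase to $\tau_V$ by quasi-left continuity. So harmonicity gives $h(x)\ge\E_x[h(X_t);t<\tau_V]$. By \eqref{e:chain} at scale $N_1/2$, we have $h\ge c\,h(\be_d)$ on $V\cap\{\rho\ge\eps\}$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Recall that $e^{-I(r,R)}=(r/R)^{\alpha/2}e^{-\sA(r,R)}$. For $r\le R/(128M)$, the upper bound follows from Lemma \ref{l:hup}, Proposition \ref{p:upper} and \eqref{e:rates}. For larger $r$, it follows from \eqref{e:chain} and \eqref{e:rates}.

For the lower bound, we decrease $m_T$ so that, for $m\le m_T$, we have $(1-\lambda_-)T\le1$ and $\sE(s',s)\le\frac\beta2\log(s/s')$ for all $s'\le s$. We treat two cases together: either $T=\eps_0$ and $m$ is arbitrary, or $T\ge1$ and $m\le m_T$. We claim that there is $c_2\in(0,1)$, independent of $T$, such that
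\begin{equation}\label{e:block}
h(r_1\be_d)\ge c_2e^{-I(r_1,r_2)-\sE(r_1,r_2)}h(r_2\be_d)\qquad\text{if }r_1\le r_2\le R/2\text{ and }\sE(r_1,r_2)\le T.
\end{equation}

Suppose that $N_0r_1\le r'\le s\le r_2/N_0$. Propositions \ref{p:upper} and \ref{p:lower} give
\[
\Phi(r',s')\asymp e^{-I(r',s')-\sE(r',s')}\qquad\text{for }r'\le s'\le s.
\]
By \eqref{e:rates}, in both cases $I(s',s)+\sE(s',s)\le1+(\alpha-\beta/2)\log(s/s')$ for such $s'$. So \eqref{e:doubling} holds for the pair $(r',s)$, with $b$ independent of $T$; for $s'<r'$ we use $\Phi\le1$. Let $N_1$ be given by Lemma \ref{l:hlow} for this $b$, and let $N_2:=N_0\vee N_1$. If $r_2\le N_2^2r_1$, then \eqref{e:block} follows from \eqref{e:chain}. Otherwise, we apply Lemma \ref{l:hlow} to $r'=N_2r_1$ and $s=r_2/N_2$, and we use \eqref{e:chain} at both ends. This proves \eqref{e:block}.

Finally, split $[r,R/2]$ into at most $1+\sE(r,R)/T$ intervals, each of energy at most $T$. Multiplying the inequalities \eqref{e:block}, we obtain the lower bound in \eqref{e:main} with $\lambda_+=1+T^{-1}\log(1/c_2)$. As $m\to0$ we may let $T\to\infty$, so that $\lambda_+\to1$.
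\end{proof}

\section{Proofs of Corollaries \ref{c:C1}--\ref{c:heat}}\label{s:cor}

\begin{proof}[Proof of Corollary \ref{c:C1}]
Choose $m'$ so small that the corresponding constants satisfy $|\lambda_\pm-1|\le\eps$. Choose $R_1\le1$ with $|\nabla\Gamma|\le m'$ on $\{|\wt y|\le2R_1\}$. Composing $\Gamma$ with the projection onto this ball gives an $m'$-Lipschitz function. For $R\le R_1$, this replacement does not change $\sH(R)$, $\sA(r,R)$ or $\sE(r,R)$, so Theorem \ref{t:main} applies. For $R\in(R_1,1]$, the remaining scales are controlled by \eqref{e:chain} and \eqref{e:rates}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:best}]
Since $\gamma(\wt y,\wt z)=\int_0^1(\nabla\Gamma(\wt y+s\wt z)-\nabla\Gamma(s\wt z))\cdot\wt z\,ds$, condition \eqref{e:C1l} gives
\begin{equation}\label{e:El}
|\gamma(\wt y,\wt z)|\le\Lambda\ell(|\wt y|)|\wt z|,\qquad\sE(r,R)\le C\Lambda^2\int_r^R\frac{\ell(u)^2}u\,du.
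\end{equation}
We have $\sA(r,R)=\int_{r<|y|<R}(\ind_{D^c}-\ind_{\{y_d\le0\}})K$, and the integrand vanishes unless $|y_d|\le M|\wt y|$. Hence
\[
\sA(r,R)=\int_{r<|\wt y|<R}\int_0^{\Gamma(\wt y)}K(\wt y,s)\,ds\,d\wt y+O(1).
\]
Note that $|\Gamma(\wt y)|\le\Lambda|\wt y|\ell(|\wt y|)$ and $\ell(0+)=0$. So \eqref{e:omega}, \eqref{e:El} and Theorem \ref{t:main} show that, for every $\eps>0$,
\begin{equation}\label{e:first}
\bigg|\log\frac{h(r\be_d)}{h((R/2)\be_d)}-\frac\alpha2\log\frac rR+\int_{r<|\wt y|<R}\Gamma(\wt y)K(\wt y,0)\,d\wt y\bigg|\le\eps\int_r^R\frac{\ell(u)}u\,du+C_\eps.
\end{equation}
Since $K$ is even, we may replace $\Gamma(\wt y)$ in \eqref{e:first} by its even part $-\frac12\gamma(\wt y,-\wt y)$. By \eqref{e:El}, the integral on the left then has modulus at most $\lambda_*\int_r^R\ell(u)u^{-1}du$. This proves (i).

For (ii), take $\Gamma(\wt y)=\mp\frac\Lambda2\int_0^{|\wt y|}\ell(s)ds$. Then $\nabla\Gamma=\mp\frac\Lambda2v$, where $v(\wt y)=\ell(|\wt y|)\wt y/|\wt y|$. Let $|\wt z|\le|\wt y|$. If $|\wt y-\wt z|\ge|\wt y|$, then clearly $|v(\wt y)-v(\wt z)|\le2\ell(|\wt y-\wt z|)$. Otherwise,
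\[
|v(\wt y)-v(\wt z)|\le\frac{\ell(|\wt y|)}{|\wt y|}|\wt y-\wt z|+\ell(|\wt z|)-\frac{|\wt z|}{|\wt y|}\ell(|\wt y|)\le2\frac{\ell(|\wt y|)}{|\wt y|}|\wt y-\wt z|\le2\ell(|\wt y-\wt z|).
\]
So \eqref{e:C1l} holds. The integral on the left of \eqref{e:first} equals
\[
\mp\lambda_*\int_r^Ru^{-2}\int_0^u\ell(s)\,ds\,du=\mp\lambda_*\int_r^R\frac{\ell(u)}u\,du+O(1),
\]
which proves (ii).
\end{proof}

For the last two corollaries we use a particular element of $\sH(R)$. Let $V:=D\cap B(0,R)$ and $B:=B(2R\be_d,R/(2M))$. Define $h_R(y):=\P_y(X_{\tau_V}\in B)$ on $V$, and $h_R:=\ind_B$ outside $V$. This function is $\sL^\alpha$-harmonic in $V$. By \eqref{e:levy} and \eqref{e:exit}, $h_R((R/2)\be_d)\ge c(2-\alpha)$. Applying \eqref{e:dynkin} at the exit time from $V\cap B(y,R/2)$, and then \eqref{e:mean} and \eqref{e:conseq}, we get $h_R(y)\le C(\rho(y)/R)^\beta$ on $V$. Thus $h_R\in\sH(R)$.

\begin{proof}[Proof of Corollary \ref{c:crit}]
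By \eqref{e:main}, (b) and (c) imply (a). Apply \eqref{e:main} to $h_1$. Its upper bound shows that (a) and (b) imply (c), and its two bounds together show that (a) and (c) imply (b).

Suppose that both $D$ and $\overline D^c$ have standard decay at $0$. Multiplying the two upper bounds and using \eqref{e:dual}, we find that $e^{-2\lambda_-\sE(r,1)}$ is bounded below. So (c) holds, and hence so does (b). The converse follows from \eqref{e:dual} and the first part.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:heat}]
The set $D$ is $\kappa$-fat. By the factorization theorem of \cite[Section 2]{CKSV20},
\[
p^D(t,x,y)\asymp\P_x(\tau_D>t)\,\P_y(\tau_D>t)\,p_t(y-x),\qquad t\le T,\ x,y\in D.
\]
It remains to bound $\P_x(\tau_D>t)$. We may assume that $x=r\be_d$, and we put $R=t^{1/\alpha}$. By scaling, $X$ stays within distance $R/(4M)$ of its starting point up to time $t$ with a positive probability that does not depend on $t$. This settles the case $r>R/2$. For $r\le R/2$, the same fact and the strong Markov property give
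\[
c\,h_R(x)\le\P_x(\tau_D>t)\le2\Phi(r,R),
\]
with $c=c(\sL^\alpha,M)$. Now apply Theorem \ref{t:main} to $h_R$ and Proposition \ref{p:upper} to $\Phi$.
\end{proof}

\begin{proof}[Construction for Example \ref{x:ex}(ii)]
Let $\phi\ne0$ be a smooth odd function with compact support in $\{1<|\wt y|<2\}$. Put $s_n:=4^{-n}$ and $\Gamma(\wt y):=\sum_{n\ge1}s_n\ell(s_n)\phi(\wt y/s_n)$. Here constants may depend on $\phi$ and $\ell$. The terms have disjoint supports. Between two points at distance $u$, the gradient of the $n$-th term changes by at most $C\ell(s_n)(1\wedge(u/s_n))\le C\ell(u)$. So \eqref{e:C1l} holds.

If $s_n/2<|\wt z|<|\wt y|<s_n<|\wt y+\wt z|$, then $\gamma(\wt y,\wt z)=s_n\ell(s_n)\phi((\wt y+\wt z)/s_n)$. Hence
\[
\sE(s_{n+1},s_n)\ge c\,\ell(s_n)^2\ge c\int_{s_{n+1}}^{s_n}\frac{\ell(u)^2}u\,du.
\]
The matching upper bound is \eqref{e:El}.
\end{proof}

\appendix
\section{Proof of Lemma \ref{l:dens}}

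The characteristic exponent $\psi(\xi)=\int(1-\cos\xi\cdot y)j(y)dy$ is homogeneous of degree $\alpha$. For $|\xi|=1$, it lies between $c\int_{|y|\le1}(\xi\cdot y)^2j(y)dy$ and $2\int(1\wedge|y|^2)j(y)dy$. So $\psi(\xi)\asymp|\xi|^\alpha$, uniformly over the class \eqref{e:op}. Fourier inversion gives $p_1+|\nabla p_1|\le C$.

For the lower bound, write $X=Y+Z$ with independent summands, where $Y$ has L\'evy density $(2-\alpha)A_0^{-1}|y|^{-d-\alpha}$. The exponent of $Y$ is $b|\xi|^\alpha$ with $b\asymp1$. The density of $Y_1$ at $y$ is a positive continuous function of $(\alpha,b,y)\in[\alpha_0,2]\times(0,\infty)\times\R^d$. The proof of \eqref{e:dynkin} applies to $Z$ and shows that $\P(|Z_1|\le C)\ge1/2$. The lower bound follows by convolution.

For the upper bound we use Meyer's decomposition, as in \cite{BGK09}. By scaling, we may take $t=1$. Let $N:=2\sqrt d\,(d+2)/\alpha_0$, $|y|>N$ and $a:=|y|/N$. Write $X=Y+Z$, where now $Z$ is the sum of the jumps longer than $a$. Apart from an atom at $0$, the law of $Z_1$ has a density bounded by $\sup_{|v|>a}j(v)$. So, with $p^Y_t$ the density of $Y_t$,
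\[
p_1(y)\le p_1^Y(y)+Ca^{-d-\alpha}.
\]
The exponent of $Y$ is at least $\psi-C$, and therefore $p^Y_{1/2}\le C$. By the semigroup property, $p_1^Y(y)\le C\P(|Y_{1/2}|\ge Na/2)$. Choose $s>0$ with $e^{sa}=a^\alpha$. For each coordinate $i$,
\[
\log\E e^{\pm sY^i_{1/2}}=\frac12\int_{|v|\le a}(\cosh(sv_i)-1)j(v)\,dv\le e^{sa}a^{-2}\int_{|v|\le a}|v|^2j(v)\,dv\le C.
\]
Hence $\P(|Y_{1/2}|\ge Na/2)\le Ca^{-\alpha N/(2\sqrt d)}\le Ca^{-d-2}$. This gives $p_1(y)\le C|y|^{-d-\alpha}$ and completes the proof.\qed

\begin{thebibliography}{99}

\bibitem{Ahl30} L. Ahlfors, Untersuchungen zur Theorie der konformen Abbildung und der ganzen Funktionen, \emph{Acta Soc. Sci. Fenn. (N.S.) A} 1 (1930), no. 9.

\bibitem{BGK09} M. T. Barlow, A. Grigor'yan and T. Kumagai, Heat kernel upper bounds for jump processes and the first exit time, \emph{J. Reine Angew. Math.} 626 (2009), 135--157.

\bibitem{Bog97} K. Bogdan, The boundary Harnack principle for the fractional Laplacian, \emph{Studia Math.} 123 (1997), 43--80.

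\bibitem{BKK15} K. Bogdan, T. Kumagai and M. Kwa\'snicki, Boundary Harnack inequality for Markov processes with jumps, \emph{Trans. Amer. Math. Soc.} 367 (2015), 477--517.

\bibitem{CS09} L. Caffarelli and L. Silvestre, Regularity theory for fully nonlinear integro-differential equations, \emph{Comm. Pure Appl. Math.} 62 (2009), 597--638.

\bibitem{CKSV20} S. Cho, P. Kim, R. Song and Z. Vondra\v cek, Factorization and estimates of Dirichlet heat kernels for non-local operators with critical killings, \emph{J. Math. Pures Appl.} 143 (2020), 208--256.

\bibitem{CS} S. Cho and R. Song, Abnormal boundary decay for stable operators, arXiv:2510.03961.

\bibitem{CFR} R. Colombo, X. Fern\'andez-Real and X. Ros-Oton, The fractional Laplacian in Lipschitz domains: Dahlberg's Theorem and $L^2$-solvability, arXiv:2607.14909.

\bibitem{Gru} F. Grube, Boundary regularity and Hopf lemma for nondegenerate stable operators, arXiv:2410.00829.

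\bibitem{GR} F. Grube and X. Ros-Oton, Boundary regularity for general elliptic operators of order $2s$, arXiv:2605.18711.

\bibitem{Jan90} S. Janson, Poisson approximation for large deviations, \emph{Random Structures Algorithms} 1 (1990), 221--229.

\bibitem{KM05} V. Kozlov and V. Maz'ya, Asymptotic formula for solutions to elliptic equations near the Lipschitz boundary, \emph{Ann. Mat. Pura Appl.} 184 (2005), 185--213.

\bibitem{MP77} A. A. Mogul'ski\u\i\ and E. A. Pe\v cerski\u\i, On the first exit time out of a semigroup in $R^m$ for a random walk, \emph{Teor. Veroyatnost. i Primenen.} 22 (1977), 837--844.

\bibitem{Reu93} C. Reutenauer, \emph{Free Lie Algebras}, Oxford University Press, 1993.

\bibitem{SA54} E. Sparre Andersen, On the fluctuations of sums of random variables II, \emph{Math. Scand.} 2 (1954), 195--223.

\bibitem{Spi56} F. Spitzer, A combinatorial lemma and its application to probability theory, \emph{Trans. Amer. Math. Soc.} 82 (1956), 323--339.

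\bibitem{War42} S. E. Warschawski, On conformal mapping of infinite strips, \emph{Trans. Amer. Math. Soc.} 51 (1942), 280--335.

\end{thebibliography}

\end{document}
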